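\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\tL}{\tilde L}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Classical Dilogarithm Identities as Derivatives of Quantum Ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kashaev and Nakanishi obtained the classical dilogarithm identity for a period of a cluster algebra from the quantum one by a formal saddle point computation. We replace that computation by a single differentiation in the quantization parameter. This turns the quantum identity into an exact additive identity of bounded operators, whose semiclassical limit can be taken term by term. We also prove the quantum identities themselves, in tropical, universal, and local form, from sign-coherence and the quantum Laurent phenomenon.
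\end{abstract}

\section{Introduction}

\subsection{Pentagon relations}

The \emph{Rogers dilogarithm} $L(x)$ obeys a five-term relation, and \emph{Faddeev's quantum dilogarithm} $\Phi_b(x)$ obeys its operator analogue
\begin{equation}\label{eq:pent}
\Phi_b(Q)\Phi_b(P)=\Phi_b(P)\Phi_b(P+Q)\Phi_b(Q),\qquad [P,Q]=\frac1{2\pi\ii}.
\end{equation}
Put $\hbar=\pi b^2$. As $b\to0$ with $y=e^{2\pi bx}$ fixed, $\log\Phi_b(x)$ behaves like $\frac{\ii}{2\hbar}\Li(-y)$. So the \emph{Euler dilogarithm} appears in each factor of \eqref{eq:pent}, although the classical relation is one for $L$. Since \cite{FK}, the missing product of logarithms has been recovered from the critical value of an oscillatory integral.

There is a shorter way. The operators $P$ and $Q$ do not depend on $b$, so \eqref{eq:pent} can be differentiated in $b$. At fixed $x$ we have
\begin{equation}\label{eq:idea}
-\ii\hbar\, b\,\partial_b\Big(\frac{\ii}{2\hbar}\Li(-y)\Big)
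=-\Li(-y)-\frac12\log y\,\log(1+y)=L\Big(\frac y{1+y}\Big).
\end{equation}
The prefactor $1/\hbar$ gives the first term, and the argument $y$ gives the second. Thus \emph{the logarithmic derivative of the quantum dilogarithm is already a quantum Rogers dilogarithm}, and the product rule does the rest.

\subsection{Classical and quantum dilogarithm identities from cluster algebras}

Let $B$ be any skew-symmetric integer $n\times n$ matrix. A mutation sequence $(k_1,\dots,k_N)$ determines $y$-variables $y_j(t)$, tropical signs $\ve_t$, and the sum
\begin{equation}\label{eq:S}
S(y)=\sum_{t=1}^N\ve_t\,L\Big(\frac{y_{k_t}(t)^{\ve_t}}{1+y_{k_t}(t)^{\ve_t}}\Big),\qquad y\in\R_{>0}^n .
\end{equation}
It also determines an operator on $L^2(\R^n)$,
\begin{equation}\label{eq:O}
O=\Phi_b(\ve_1\sD_{k_1}(1))^{\ve_1}\rho_1^*\cdots\Phi_b(\ve_N\sD_{k_N}(N))^{\ve_N}\rho_N^*,
\end{equation}
where the $\sD_j(t)$ are linear in positions and momenta, and the $\rho_t$ are linear changes of coordinates. The definitions are in Sections~\ref{sec:cl} and~\ref{sec:phi}. For $\xi\in\R^n$ and $b>0$, let $V_\xi$ be multiplication by $e^{2\ii\,\xi\cdot u/b}$, where $u$ is the coordinate on $\R^n$.

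\begin{Theorem}\label{thm:main}
\textup{(a)} For every mutation sequence and every $\xi\in\R^n$,
\[
V_\xi^{-1}\big(-\ii\hbar\,b\,(\partial_bO)\,O^{-1}\big)V_\xi\ \longrightarrow\ S(e^{\xi_1},\dots,e^{\xi_n})
\]
in the strong operator topology as $b\to0^+$.

\textup{(b)} For a $\nu$-period, the quantum dilogarithm identity in local form, $O\nu^*=1$, holds for all $b$ with $\operatorname{Re}b\ne0$. So do the identities in tropical and universal form, \eqref{eq:trop}, \eqref{eq:univ}, and \eqref{eq:tropphi}.

Consequently, for a $\nu$-period, the semiclassical limit of $O\nu^*=1$ is the classical dilogarithm identity $S=0$ on all of $\R^n_{>0}$.
\end{Theorem}

The identity $S=0$ is due to Nakanishi \cite{N11}; several proofs are collected in \cite{N24}, and none of them is used here. The quantum identities go back to \cite{FG,Ke,KN,Re,Vo}. The passage from the quantum identity to the classical one is the main result of Kashaev and Nakanishi \cite{KN}. They write a symbol of $O\nu^*$ as a $2n(N-1)$-fold integral, construct a solution of the saddle point equations, and evaluate the integrand there. As they point out, they do not justify the method. It is used again in \cite{Fa11} and \cite[Appendix~A]{N16}; see also \cite{APP} for wall-crossing formulas and \cite{SY} for WKB asymptotics of a single mutation.

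In our proof this passage is Section~\ref{sec:from}. It consists of the product rule and one induction on $t$, with no integral kernel and no critical point. It also reaches every positive $y$, whereas the saddle points in \cite{KN} have $\log y$ in the image of $B$. Sections~\ref{sec:psi} and~\ref{sec:phi} prove part (b), so that no dilogarithm identity for periods has to be quoted. From cluster algebra theory we import only sign-coherence, which is needed to state the theorem, and the quantum Laurent phenomenon.

Several ingredients are borrowed. Splitting a mutation into a monomial map and a conjugation is due to Fock and Goncharov \cite{FG}, and using tropical signs for it is due to Keller \cite{Ke}. The last equality in \eqref{eq:idea} is the Legendre transformation studied in \cite{GNR}. Our way of taking a classical limit, by translating Weyl operators, is that of Hepp \cite{He}. I have not found the differentiation argument in the literature.

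Section~\ref{sec:cl} fixes the classical data. Sections~\ref{sec:psi} and~\ref{sec:phi} treat the two quantum dilogarithms $\Psi_q$ and $\Phi_b$, and Section~\ref{sec:from} takes the semiclassical limit. Appendix~\ref{app} takes the limit for $\Psi_q$, using formal series in place of operators.

\section{Classical dilogarithm identities}\label{sec:cl}

\subsection{Euler and Rogers dilogarithms}

Let $\Li(x)=-\int_0^x\log(1-s)\,ds/s$ and $L(x)=\Li(x)+\frac12\log x\log(1-x)$. For $y>0$ put $\tL(y)=L(y/(1+y))$. We use the elementary formulas
\begin{equation}\label{eq:tL}
\tL(y)=-\Li(-y)-\tfrac12\log y\,\log(1+y),\qquad \tL(y)+\tL(y^{-1})=\pi^2/6 .
\end{equation}

\subsection{$y$-variables and periodicity}

Write $[a]_+=\max(a,0)$. Start from $B(1)=B=(b_{jl})$ and $y_j(1)=y_j$, and mutate at $k_1,\dots,k_N$ in turn. In formulas for the $t$-th step we write $k=k_t$, omit the argument $t$, and mark the argument $t+1$ by a prime. For either sign $\ve$, the step is
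\begin{align}
b'_{jl}&=\begin{cases}-b_{jl},& j=k\text{ or }l=k,\\
b_{jl}+[-\ve b_{jk}]_+b_{kl}+b_{jk}[\ve b_{kl}]_+,&\text{otherwise},\end{cases}\label{eq:bmut}\\
y'_k&=y_k^{-1},\qquad y'_j=y_j\,y_k^{[\ve b_{kj}]_+}(1+y_k^{\ve})^{-b_{kj}}\quad(j\ne k).\label{eq:ymut}
\end{align}
For a permutation $\nu$, the sequence is a \emph{$\nu$-period} if $b_{\nu(j)\nu(l)}(N+1)=b_{jl}$ and $y_{\nu(j)}(N+1)=y_j$ for all $j,l$.

\subsection{Tropical $y$-variables}

Evaluating $y_l(t)$ in the tropical semifield, where $y^\alpha\oplus y^{\alpha'}=y^{\min(\alpha,\alpha')}$, gives a monomial $y^{c_l(t)}$. We write $c_l(t)=\sum_jc_{jl}(t)e_j$.

\begin{Proposition}[Sign-coherence {\cite[Theorem 1.7]{DWZ}, \cite[Proposition 5.6]{FZ}}]
Each $c_l(t)$ is nonzero, and its entries are all nonnegative or all nonpositive.
\end{Proposition}

The \emph{tropical sign} $\ve_t$ is the sign of $c_{k_t}(t)$. Put $\beta_t=\ve_tc_{k_t}(t)\in\Z^n_{\ge0}\setminus\{0\}$. From now on $\ve=\ve_t$ and $\beta=\beta_t$ at the $t$-th step. Then \eqref{eq:ymut} gives
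\begin{equation}\label{eq:cmut}
c'_k=-c_k,\qquad c'_j=c_j+[\ve b_{kj}]_+c_k\quad(j\ne k).
\end{equation}
In particular, the $c_j(t)$ form a basis of $\Z^n$.

Enlarge $\Z^n$ to a lattice $\Gamma$ with basis $e_1,\dots,e_n,f_1,\dots,f_n$ and the skew form
\[
\langle e_j,e_l\rangle=b_{jl},\qquad\langle e_j,f_l\rangle=\delta_{jl},\qquad\langle f_j,f_l\rangle=0 .
\]
The vectors $h_j=e_j-\sum_lb_{lj}f_l$ are orthogonal to $\Z^n$. Define $g_l(t)$ in the span of the $f_j$ by $\langle c_j(t),g_l(t)\rangle=\delta_{jl}$. Dualizing \eqref{eq:cmut}, we get
\begin{equation}\label{eq:gmut}
g'_k=-g_k+\sum_j[-\ve b_{jk}]_+g_j,\qquad g'_j=g_j\quad(j\ne k).
\end{equation}
We also have
\begin{equation}\label{eq:cg}
\langle c_j(t),c_l(t)\rangle=b_{jl}(t),\qquad c_l(t)=\sum_jb_{jl}(t)g_j(t)+\sum_jc_{jl}(t)h_j .
\end{equation}
The first formula follows by induction from \eqref{eq:bmut} and \eqref{eq:cmut}. For the second, $c_l(t)-\sum_jc_{jl}(t)h_j$ lies in the span of the $f_j$, and its pairing with $c_j(t)$ is $b_{jl}(t)$. For a $\nu$-period, tropical evaluation and duality give
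\begin{equation}\label{eq:per}
c_{\nu(j)}(N+1)=e_j,\qquad g_{\nu(j)}(N+1)=f_j .
\end{equation}

Finally, let $y_j=e^{\xi_j}$ with $\xi\in\R^n$, and define $\xi(t)\in\R^n$ by $c_j(t)\cdot\xi(t)=\log y_j(t)$. Then $\xi(1)=\xi$ and $e^{\beta_t\cdot\xi(t)}=y_{k_t}(t)^{\ve_t}$. The exchange relation becomes
\begin{equation}\label{eq:flow}
\alpha\cdot\xi(t+1)=\alpha\cdot\xi(t)-\ve_t\langle\beta_t,\alpha\rangle\log\big(1+e^{\beta_t\cdot\xi(t)}\big),\qquad\alpha\in\R^n,
\end{equation}
as one checks on the basis $\alpha=c_j(t+1)$.

\section{Quantum dilogarithm identities for $\Psi_q(x)$}\label{sec:psi}

\subsection{Quantum dilogarithm and quantum $y$-variables}

The series
\begin{equation}\label{eq:psi}
\Psi_q(x)=\exp\sum_{m\ge1}\frac{(-x)^m}{m(q^{-m}-q^m)}\in\mathbb Q(q)[[x]]
\end{equation}
satisfies $\Psi_q(q^2x)=(1+qx)\Psi_q(x)$. Hence, for $m\in\Z$,
\[
r_m(x):=\frac{\Psi_q(q^{2m}x)}{\Psi_q(x)}=\prod_{s=1}^{|m|}\big(1+q^{\sgn(m)(2s-1)}x\big)^{\sgn(m)} .
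\]

Let $\T$ be the $\Z[q^{\pm1}]$-algebra with basis $Y^\gamma$ $(\gamma\in\Gamma)$ and product $Y^\gamma Y^\delta=q^{-\langle\gamma,\delta\rangle}Y^{\gamma+\delta}$. Order $\Gamma$ lexicographically, so that all $e_j>0$. We compute in the skew field of series $\sum a_\gamma Y^\gamma$ with $a_\gamma\in\mathbb Q(q)$ and well-ordered support. Put
\[
\Psi_t=\Psi_q(Y^{\beta_t})^{\ve_t},\qquad G_t=\Psi_1\cdots\Psi_{t-1},\qquad G=G_{N+1}.
\]
Since $Y^\gamma Y^\beta=q^{2\langle\beta,\gamma\rangle}Y^\beta Y^\gamma$, we have
\begin{equation}\label{eq:ad}
\Psi_t^{\pm1}\,Y^\gamma\,\Psi_t^{\mp1}=r_{\langle\beta,\gamma\rangle}(Y^\beta)^{\mp\ve}\,Y^\gamma .
\end{equation}
Define
\[
Y_j(t)=G_tY^{c_j(t)}G_t^{-1},\qquad X_j(t)=G_tY^{g_j(t)}G_t^{-1}.
\]
By \eqref{eq:cmut} and \eqref{eq:ad}, the $Y_j(t)$ obey the quantum exchange relation of \cite{FG,KN}, so they are the \emph{quantum $y$-variables}.

Consider the ring generated by $\T$ and the power series in the $Y^{e_j}$ over $\Z[q^{\pm1}]$. By \eqref{eq:ad}, conjugation by $\Psi_t^{\pm1}$ preserves it, so we may set $q=1$. Conjugation by $\Psi_t$ then becomes $y^\gamma\mapsto y^\gamma(1+y^\beta)^{-\ve\langle\beta,\gamma\rangle}$. By induction and \eqref{eq:ymut}, $Y_j(t)$ becomes $y_j(t)$. In particular, a period of the quantum $y$-variables is also a period in our sense.

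\subsection{Laurent property}

We recall the setting of \cite{BZ}, writing $v$ for the parameter called $q^{1/2}$ there. A \emph{quantum seed} consists of the monomial basis $M(a)$, $a\in\Z^{2n}$, of a quantum torus with $M(a)M(a')=v^{\Lambda(a,a')}M(a+a')$, and a $2n\times n$ integer matrix $\tilde B$ with $\tilde B^{T}\Lambda=(I\ 0)$. Let $\mathbf 1_j$ be the unit vectors and $\tilde b$ the $k$-th column of $\tilde B$. Mutation at $k$ applies \eqref{eq:bmut} to $\tilde B$, keeps $M(\mathbf 1_j)$ for $j\neq k$, and replaces $M(\mathbf 1_k)$ by
\begin{equation}\label{eq:BZ}
M(-\mathbf 1_k+[\tilde b]_+)+M(-\mathbf 1_k+[-\tilde b]_+).
\end{equation}

\begin{Proposition}[Quantum Laurent phenomenon {\cite[Corollary 5.2]{BZ}}]\label{prop:laurent}
If two quantum seeds are connected by mutations, then each $M'(\mathbf 1_j)$ of one is a finite $\Z[v^{\pm1}]$-linear combination of the $M(a)$ of the other.
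\end{Proposition}

\begin{Lemma}\label{lem:laurent}
We have $G_t^{-1}X_j(s)G_t\in\T$ for all $j,s,t$.
\end{Lemma}

\begin{proof}
Let $\eta_t\colon\Z^{2n}\to\Gamma$ send the unit vectors to the basis $g_1(t),\dots,g_n(t),h_1,\dots,h_n$, and put $M_t(a)=G_tY^{\eta_t(a)}G_t^{-1}$. Let $\tilde B(t)$ have upper block $B(t)$ and lower block $(c_{jl}(t))$. By \eqref{eq:cg}, $\eta_t$ sends its $l$-th column to $c_l(t)$. So $(M_t,\tilde B(t))$ is a quantum seed with $v=q^{-1}$.

We check that consecutive seeds differ by the mutation at $k$. Since $[-\ve c_{jk}]_+=0$, formula \eqref{eq:cmut} is the matrix mutation of the lower block. The series $\Psi_t$ commutes with all $Y^{h_j}$, and with $Y^{g_j}$ for $j\ne k$. Finally $\langle\beta,g_k'\rangle=-\ve$, so \eqref{eq:ad} gives
\[
X_k(t+1)=G_t\big(Y^{g'_k}+Y^{g'_k+\beta}\big)G_t^{-1}.
\]
The two exponents are $\eta_t(-\mathbf 1_k+[\mp\ve\tilde b]_+)$ by \eqref{eq:gmut}, so this is \eqref{eq:BZ}. Now apply Proposition~\ref{prop:laurent}.
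\end{proof}

\subsection{Quantum dilogarithm identities in tropical and universal form}

\begin{Theorem}[\cite{Ke,KN,Re,Vo}]\label{thm:psi}
For a $\nu$-period,
\begin{gather}
\Psi_q(Y^{\beta_1})^{\ve_1}\cdots\Psi_q(Y^{\beta_N})^{\ve_N}=1,\label{eq:trop}\\
\Psi_q(Y_{k_N}(N)^{\ve_N})^{\ve_N}\cdots\Psi_q(Y_{k_1}(1)^{\ve_1})^{\ve_1}=1.\label{eq:univ}
\end{gather}
\end{Theorem}

\begin{proof}
Fix $j$. By \eqref{eq:per} and Lemma~\ref{lem:laurent},
\[
GY^{f_j}G^{-1}=X_{\nu(j)}(N+1)=Y^{f_j}F,\qquad G^{-1}Y^{f_j}G=Y^{f_j}F^*,
\]
where $F$ and $F^*$ are \emph{polynomials} in the $Y^{e_l}$ with constant term $1$. At $q=1$, conjugation by $G$ sends $y_l$ to $y_{\nu(l)}(N+1)=y_l$, so it fixes $F^*$. Applying it to the second equation gives $FF^*=1$ at $q=1$. Hence $F=1$ at $q=1$.

Call an element of $\T$ \emph{good} if the coefficient of its highest monomial is positive at $q=1$. Sums and products of good elements are good, and if $A$ and $AA'$ are good, so is $A'$. By \eqref{eq:BZ}, $X_k(t)X_k(t+1)$ is a sum of two products of powers of $q$, the $X_l(t)$, and the $Y^{h_l}$. By induction every $X_l(t)$ is good. So the highest monomial of $F$ survives at $q=1$, which forces $F=1$.

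Thus $G$ commutes with every $Y^{f_j}$. Conjugation by $Y^{f_j}$ multiplies $Y^\alpha$ by $q^{2\alpha_j}$ for $\alpha\in\Z^n$, so $G$ equals its constant term $1$. This is \eqref{eq:trop}. The factor of \eqref{eq:univ} with index $t$ is $G_t\Psi_tG_t^{-1}=G_{t+1}G_t^{-1}$, so that product telescopes to $G$.
\end{proof}

Comparing extreme coefficients with their values at $q=1$ is an idea from \cite{BZ,Tr}, and running a period backwards occurs in the proof of synchronicity in \cite{N21}. The extension theorem and the equivalence of classical and quantum periods, on which \cite{KN} relies, are not needed.

\section{Quantum dilogarithm identities for $\Phi_b(x)$}\label{sec:phi}

\subsection{Faddeev's quantum dilogarithm}

Following \cite{Fa95}, in the convention of \cite{KN}, let
\begin{equation}\label{eq:phi}
\log\Phi_b(x)=-\frac14\int_{\R+\ii0}\frac{e^{-2\ii xs}}{\sinh(bs)\sinh(s/b)}\,\frac{ds}s .
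\end{equation}
Since $\Phi_{-b}=\Phi_b$, we assume $\operatorname{Re}b>0$. Put $\hbar=\pi b^2$ and $q=e^{\ii\hbar}$. We use three standard facts; see \cite{FKV}, where the reciprocal function is used. We have $|\Phi_b(x)|=1$ for real $b$ and $x$, and
\begin{gather}
\Phi_b(x+\ii b)=(1+qe^{2\pi bx})\Phi_b(x),\label{eq:rec}\\
\log\Phi_b(x)+\log\Phi_b(-x)=-\pi\ii x^2-\tfrac{\pi\ii}{12}(b^2+b^{-2}).\label{eq:inv}
\end{gather}

Raising the contour in \eqref{eq:phi} slightly shows that $\log\Phi_b(x)\to0$ as $x\to-\infty$, locally uniformly in $b$. With \eqref{eq:inv}, it follows that $\Phi_b^{\pm1}$ is bounded on $\R$, locally uniformly in $b$. By Cauchy's estimates, $b\mapsto\Phi_b(H)^{\pm1}$ is holomorphic in operator norm for any self-adjoint $H$.

For $b>0$ and $\hbar\le1$, rescaling $s$ gives
\begin{equation}\label{eq:varphi}
\Phi_b\Big(\frac z{2\pi b}\Big)=\exp\Big(\frac{\ii}{2\hbar}\varphi_\hbar(z)\Big),\qquad
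\varphi_\hbar(z)=\frac\ii2\int_{\R+\ii/2}\frac{\hbar s}{\sinh\hbar s}\,\frac{e^{-\ii zs}\,ds}{s^2\sinh\pi s}.
\end{equation}
Summing residues for $z<0$ and continuing analytically, we find $\varphi_0(z)=\Li(-e^z)$. The function $\sigma(w)=w/\sinh w$ is bounded for $|\operatorname{Im}w|\le\frac12$, and there $\sigma(w)-1$ and $w\sigma'(w)$ are $O(|w|^2)$. Therefore
\begin{gather}
\varphi_\hbar(z)=O(e^{\operatorname{Re}z/2})\qquad(|\operatorname{Im}z|\le\pi/2),\label{eq:est1}\\
\varphi_\hbar-\varphi_0,\quad\varphi'_\hbar-\varphi'_0,\quad\hbar\,\partial_\hbar\varphi_\hbar\ =\ O(\hbar^2e^{z/2})\qquad(z\in\R).\label{eq:est2}
\end{gather}

\subsection{Representation of quantum $y$-variables}\label{sec:rep}

On $L^2(\R^n)$ define self-adjoint operators $\sD^\gamma$, linear in $\gamma\in\Gamma\otimes\R$, by
\[
\sD^{e_j}=\frac1{4\pi\ii}\frac{\partial}{\partial u_j}+\sum_lb_{lj}u_l,\qquad\sD^{f_j}=2u_j .
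\]
They \emph{do not depend on $b$}. For $b>0$ put $D^\gamma=2\pi b\,\sD^\gamma$ and $\hat Y^\gamma=\exp D^\gamma$. The $D^{e_j}$ are the operators of \cite{KN}, after a dilation of $u$. We have
\begin{equation}\label{eq:ccr}
[D^\gamma,D^\delta]=-2\ii\hbar\langle\gamma,\delta\rangle,\qquad V_\xi^{-1}D^\alpha V_\xi=D^\alpha+\alpha\cdot\xi\quad(\alpha\in\R^n).
\end{equation}
Put
\[
\Phi_t=\Phi_b(\sD^{\beta_t})^{\ve_t},\qquad U_t=\Phi_1\cdots\Phi_{t-1},\qquad U=U_{N+1}.
\]

In \eqref{eq:O}, $\sD_j(t)$ is defined like $\sD^{e_j}$, with $B(t)$ in place of $B$. The map $\rho_t\colon\R^n\to\R^n$ replaces $u_k$ by $-u_k+\sum_j[-\ve b_{jk}(t)]_+u_j$, and $\rho_t^*\psi=\psi\circ\rho_t$. Likewise $\nu^*$ is the pullback by $u\mapsto(u_{\nu(j)})_j$.

Let $R_t=\rho_1^*\cdots\rho_{t-1}^*$. By \eqref{eq:gmut}, conjugation by $R_t$ sends $2u_j$ to $\sD^{g_j(t)}$, and so by duality it sends $\partial/\partial u_j$ to the derivative along $c_j(t)$. By \eqref{eq:cg}, it sends $\sD_j(t)$ to $\sD^{c_j(t)}$. Moving all $\rho_t^*$ to the right, and using \eqref{eq:per}, we obtain
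\begin{equation}\label{eq:local}
O=UR_{N+1},\qquad\text{and}\qquad R_{N+1}\nu^*=1\ \text{ for a $\nu$-period}.
\end{equation}

\subsection{Quantum dilogarithm identities in tropical and local form}

We now transfer Theorem~\ref{thm:psi} to operators. As in \cite{FG}, the point is that $\Phi_t$ intertwines Laurent polynomials. It suffices to show this for small $b$, when the complex shifts involved meet no poles.

For $A\in\T$, let $\hat A$ be obtained by substituting $\hat Y^\gamma$ and $q=e^{\ii\hbar}$. Let $\mathcal D_K$ be the common domain of the $\hat Y^\gamma$ with $\gamma\in\Gamma$, $|\gamma|\le K$. Let $\mathcal G$ be the span of the Gaussians $e^{-|u|^2+\lambda\cdot u}$, $\lambda\in\mathbb C^n$. It is dense and invariant under all $e^{sD^\gamma}$, $s\in\mathbb C$, so it is a core for each $\hat Y^\gamma$. The relations of $\T$ hold on $\mathcal G$. Pairing with $\mathcal G$ shows that if $\psi\in\Dom\hat Y^\delta\cap\Dom\hat Y^{\gamma+\delta}$, then $\hat Y^\delta\psi\in\Dom\hat Y^\gamma$ and $\hat Y^\gamma\hat Y^\delta\psi=q^{-\langle\gamma,\delta\rangle}\hat Y^{\gamma+\delta}\psi$. Hence any given identity in $\T$ holds on $\mathcal D_K$ for large $K$, independent of $b$.

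\begin{Lemma}\label{lem:int}
Let $A,A'\in\T$ satisfy $A\Psi_t=\Psi_tA'$, and let $K>0$. There is $K'$ such that, for all small $b>0$, we have $\Phi_t\mathcal D_{K'}\subset\mathcal D_K$ and $\hat A\Phi_t=\Phi_t\hat A'$ on $\mathcal D_{K'}$.
\end{Lemma}

\begin{proof}
Fix $\gamma\in\Gamma$, put $m=\langle\beta,\gamma\rangle$ and $p=|m|+1$, and suppose $2\hbar p\le\pi/2$. By \eqref{eq:est1} and \eqref{eq:inv}, the function
\[
w(z)=\Phi_b(z/2\pi b)^{\ve}(1+e^z)^{-p}
\]
is holomorphic and bounded for $|\operatorname{Im}z|\le2\hbar p$. For imaginary $s$, the Weyl relations give
\[
e^{sD^\gamma}w(D^\beta)\chi=w(D^\beta+2\ii\hbar ms)\,e^{sD^\gamma}\chi .
\]
If $\chi\in\Dom\hat Y^\gamma$, the right side extends continuously to $0\le\operatorname{Re}s\le1$, holomorphically inside. Applying the spectral projections of $D^\gamma$ for bounded intervals, we conclude that $w(D^\beta)\chi\in\Dom\hat Y^\gamma$ and that the equality holds at $s=1$.

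Take $\chi=(1+\hat Y^\beta)^p\psi$ with $\psi\in\mathcal D_{K'}$ and $K'$ large. Then $w(D^\beta)\chi=\Phi_t\psi$ and $\hat Y^\gamma\chi=(1+q^{2m}\hat Y^\beta)^p\hat Y^\gamma\psi$. By \eqref{eq:rec},
\[
\hat Y^\gamma\Phi_t\psi=\Phi_t\,r_m(\hat Y^\beta)^{\ve}\,\hat Y^\gamma\psi .
\]
Only finitely many $\gamma$ are needed, so the inclusion follows.

For $A=\sum a_\gamma Y^\gamma$, formula \eqref{eq:ad} gives $A'=\sum a_\gamma r_{\langle\beta,\gamma\rangle}(Y^\beta)^\ve Y^\gamma$. Multiply on the left by a common denominator $d(Y^\beta)$. The result is an identity in $\T$, so it holds on $\mathcal D_{K'}$ for large $K'$. For small $b$ the polynomial $d$ has no positive zeros, so $d(\hat Y^\beta)$ is injective and can be cancelled. Hence $\hat A\Phi_t\psi=\Phi_t\hat A'\psi$.
\end{proof}

\begin{Theorem}[\cite{KN}]\label{thm:phi}
For a $\nu$-period and $\operatorname{Re}b>0$, we have $O\nu^*=1$ and
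\begin{equation}\label{eq:tropphi}
\Phi_b(\sD^{\beta_1})^{\ve_1}\cdots\Phi_b(\sD^{\beta_N})^{\ve_N}=1 .
\end{equation}
\end{Theorem}

\begin{proof}
By \eqref{eq:local} we must show $U=1$, and by holomorphy we may take $b>0$ small. Fix $j$ and put $A_t=G_t^{-1}Y^{f_j}G_t$. Then $A_t\in\T$ by Lemma~\ref{lem:laurent}, $A_t\Psi_t=\Psi_tA_{t+1}$, and $A_1=A_{N+1}=Y^{f_j}$ by Theorem~\ref{thm:psi}. Applying Lemma~\ref{lem:int} $N$ times gives $\hat Y^{f_j}U=U\hat Y^{f_j}$ on $\mathcal G$.

Since $\mathcal G$ is a core, the self-adjoint operators $U^{-1}\hat Y^{f_j}U$ and $\hat Y^{f_j}=e^{4\pi bu_j}$ coincide. So $U$ commutes with every $V_\xi$. Let all $\xi_j\to-\infty$. Then $\beta_t\cdot\xi\to-\infty$, so $V_\xi^{-1}\Phi_tV_\xi\to1$ strongly by \eqref{eq:ccr} and \eqref{eq:est1}. Hence $U=V_\xi^{-1}UV_\xi\to1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}(b).

\begin{Remark}
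In \cite{KN} a local identity up to a scalar is also quoted for arbitrary signs; it plays no part in the semiclassical limit. In the present representation the signs cannot be arbitrary. For $B=(0)$, the period $(1,1)$ with signs $(+,+)$ gives $\Phi_b(\sD^{e_1})\Phi_b(-\sD^{e_1})$, which is not a scalar by \eqref{eq:inv}.
\end{Remark}

\section{From quantum to classical dilogarithm identities}\label{sec:from}

In this section $b>0$. We prove Theorem~\ref{thm:main}(a), using only \eqref{eq:flow}, the properties of $\Phi_b$, and the definitions of Section~\ref{sec:rep}.

\subsection{Differentiation}

Define the \emph{quantum Rogers dilogarithm} by
\[
L_\hbar(2\pi bx)=-\ii\hbar\,b\,\partial_b\log\Phi_b(x),
\]
where the derivative is taken at fixed $x$.

\begin{Lemma}\label{lem:L}
As $\hbar\to0$, $L_\hbar(z)=\tL(e^z)+O(\hbar^2)$ uniformly for $z\in\R$.
\end{Lemma}

\begin{proof}
By \eqref{eq:varphi}, $L_\hbar=-\varphi_\hbar+\frac z2\varphi_\hbar'+\hbar\,\partial_\hbar\varphi_\hbar$. By \eqref{eq:tL}, $\tL(e^z)=-\varphi_0+\frac z2\varphi_0'$. So \eqref{eq:est2} gives the claim for $z\le0$. Differentiating \eqref{eq:inv} in $b$ gives $L_\hbar(z)+L_\hbar(-z)=(\pi^2-\hbar^2)/6$. With \eqref{eq:tL}, this gives the claim for $z\ge0$.
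\end{proof}

Neither $\sD^{\beta_t}$ nor $R_{N+1}$ depends on $b$. The product rule for $O=\Phi_1\cdots\Phi_NR_{N+1}$ therefore reads
\begin{equation}\label{eq:leib}
-\ii\hbar\,b\,(\partial_bO)\,O^{-1}=\sum_{t=1}^N\ve_t\,U_tL_\hbar(D^{\beta_t})U_t^{-1}.
\end{equation}

\subsection{Semiclassical limit}

Fix $\xi\in\R^n$ and write $[A]_t=V_\xi^{-1}U_tAU_t^{-1}V_\xi$. Limits are strong limits as $b\to0$.

\begin{Lemma}\label{lem:lim}
Let $w_\hbar$ be uniformly bounded continuous functions on $\R$ converging locally uniformly to $w$. Then $[w_\hbar(D^\alpha)]_t\to w(\alpha\cdot\xi(t))$ for all $\alpha\in\R^n$ and all $t$.
\end{Lemma}

\begin{proof}
For a given $t$ it suffices to show $[e^{\ii D^\alpha}]_t\to e^{\ii\alpha\cdot\xi(t)}$ for all $\alpha$. Indeed, by L\'evy's continuity theorem the spectral measure of $[D^\alpha]_t$ in any unit vector then tends to the point mass at $\alpha\cdot\xi(t)$, and we integrate $|w_\hbar-w(\alpha\cdot\xi(t))|^2$ against it.

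For $t=1$ we have $[e^{\ii D^\alpha}]_1=e^{\ii\alpha\cdot\xi}e^{2\pi\ii b\sD^\alpha}\to e^{\ii\alpha\cdot\xi}$. Assume the lemma for $t$, and put $m=\langle\beta_t,\alpha\rangle$. By \eqref{eq:ccr} and \eqref{eq:varphi},
\[
\Phi_t\,e^{\ii D^\alpha}\,\Phi_t^{-1}=e^{\ii D^\alpha}\theta_\hbar(D^{\beta_t}),\qquad
\theta_\hbar(z)=\exp\Big(\ii\ve_t\,\frac{\varphi_\hbar(z+2\hbar m)-\varphi_\hbar(z)}{2\hbar}\Big).
\]
Here $|\theta_\hbar|=1$, and $\theta_\hbar(z)\to(1+e^z)^{-\ii\ve_tm}$ locally uniformly by \eqref{eq:est2}. Hence
\[
[e^{\ii D^\alpha}]_{t+1}=[e^{\ii D^\alpha}]_t\,[\theta_\hbar(D^{\beta_t})]_t\ \longrightarrow\ e^{\ii\alpha\cdot\xi(t)}\big(1+e^{\beta_t\cdot\xi(t)}\big)^{-\ii\ve_tm},
\]
which is $e^{\ii\alpha\cdot\xi(t+1)}$ by \eqref{eq:flow}.
\end{proof}

\subsection{Result}

Conjugate \eqref{eq:leib} by $V_\xi$. By Lemmas~\ref{lem:L} and~\ref{lem:lim}, its $t$-th term satisfies
\[
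\ve_t\,[L_\hbar(D^{\beta_t})]_t\ \longrightarrow\ \ve_t\,\tL\big(e^{\beta_t\cdot\xi(t)}\big)=\ve_t\,\tL\big(y_{k_t}(t)^{\ve_t}\big).
\]
This proves Theorem~\ref{thm:main}(a). For a $\nu$-period, $O=(\nu^*)^{-1}$ does not depend on $b$, and we obtain the following.

\begin{Theorem}
For a $\nu$-period and every $b>0$, the operators $Z_t=U_tD^{\beta_t}U_t^{-1}$ satisfy
\[
\sum_{t=1}^N\ve_t\,L_\hbar(Z_t)=0 .
\]
For each $y\in\R_{>0}^n$, this identity conjugated by $V_{\log y}$ converges term by term to the classical dilogarithm identity $S(y)=0$.
\end{Theorem}

\subsection{Example of type $A_2$}

Take $b_{21}=-b_{12}=1$ and the period $(1,2,1,2,1)$, with $\nu=(12)$. The signs are $(+,+,-,-,-)$, and the vectors $\beta_t$ are $e_1,e_2,e_1,e_1+e_2,e_2$. With $Q=\sD^{e_1}$ and $P=\sD^{e_2}$, the identity \eqref{eq:tropphi} is \eqref{eq:pent}. Its derivative in $b$ converges to Rogers' five-term relation
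\[
\tL(y_1)+\tL\big(y_2(1+y_1)\big)=\tL\Big(\frac{y_1}{1+y_2+y_1y_2}\Big)+\tL\Big(\frac{y_1y_2}{1+y_2}\Big)+\tL(y_2).
\]

\appendix
\section{Semiclassical limit of the identities for $\Psi_q(x)$}\label{app}

The local form for $\Psi_q$ is obtained from $O\nu^*=1$ by replacing each $\Phi_b(H)$ by the formal series $\Psi_q(e^{2\pi bH})$. Moving the $\rho_t^*$ to the right, as in \eqref{eq:local}, reduces it to \eqref{eq:trop}. We now derive $S=0$ from \eqref{eq:trop} without using operators.

Let $\hbar$ be formal and $q=e^{\ii\hbar}$. Over $\mathbb C((\hbar))$, adjoin to the $Y^\alpha$ $(\alpha\in\Z^n_{\ge0})$ elements $D^\alpha$, linear in $\alpha\in\Z^n$, with
\[
[D^\alpha,D^\beta]=-2\ii\hbar\langle\alpha,\beta\rangle,\qquad[D^\alpha,Y^\beta]=-2\ii\hbar\langle\alpha,\beta\rangle Y^\beta .
\]
This is an iterated Ore extension, so the ordered monomials form a basis. Complete it with respect to the degree in $Y$. The elements with coefficients in $\mathbb C[[\hbar]]$ form a subalgebra $W$, and $W/\hbar W=\mathbb C[\xi][[y]]$, where $D^\alpha\mapsto\alpha\cdot\xi$ and $Y^\alpha\mapsto y^\alpha$.

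The role of $b\,\partial_b$ is played by the derivation $\partial$ that acts on coefficients as $2\hbar\,d/d\hbar$ and satisfies
\[
\partial D^\alpha=D^\alpha,\qquad\partial Y^\alpha=D^\alpha Y^\alpha .
\]
It respects the three defining relations. For example, with $m=\langle\alpha,\beta\rangle$, it sends both sides of $Y^\alpha Y^\beta=q^{-m}Y^{\alpha+\beta}$ to $(D^{\alpha+\beta}-2\ii\hbar m)Y^\alpha Y^\beta$. Since $D^\beta$ commutes with $Y^\beta$, formula \eqref{eq:psi} gives
\[
\Lambda_\beta:=-\ii\hbar\,\partial\log\Psi_q(Y^\beta)=\sum_{m\ge1}(-Y^\beta)^m\Big(\frac{\hbar D^\beta}{2\sin m\hbar}-\frac{\hbar^2\cos m\hbar}{\sin^2m\hbar}\Big).
\]
This lies in $W$, and modulo $\hbar$ it is $-\Li(-y^\beta)-\frac12(\beta\cdot\xi)\log(1+y^\beta)$. The product rule applied to $G=1$ gives
\begin{equation}\label{eq:formal}
\sum_{t=1}^N\ve_t\,G_t\Lambda_{\beta_t}G_t^{-1}=0 .
\end{equation}

By \eqref{eq:psi} and \eqref{eq:ad}, conjugation by $\Psi_t$ preserves $W$ and acts modulo $\hbar$ by
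\[
y^\alpha\mapsto y^\alpha(1+y^\beta)^{-\ve\langle\beta,\alpha\rangle},\qquad\alpha\cdot\xi\mapsto\alpha\cdot\xi-\ve\langle\beta,\alpha\rangle\log(1+y^\beta).
\]
So, reading $\xi_j$ as $\log y_j$, conjugation by $G_t$ sends $y^{\beta_t}$ to $y_{k_t}(t)^{\ve_t}$ and $\beta_t\cdot\xi$ to its logarithm. By \eqref{eq:tL}, the reduction of \eqref{eq:formal} modulo $\hbar$ is the expansion of $S(y)=0$ at $y=0$. The series converge for small positive $y$, and $S$ is real analytic on $\R^n_{>0}$. Hence $S=0$ everywhere.

\end{document}
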